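\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\p{\partial}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bt{{\bf t}}
\newcommand\no[1]{\,{:}#1{:}\,}
\newcommand\sJ{{\mathsf J}}
\newcommand\sL{{\mathsf L}}
\newcommand\sM{{\mathsf M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[$W$-constraints for higher BGW tau-functions]{An elementary proof of the $W$-constraints for higher Br\'ezin--Gross--Witten tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $W^{(3)}$-constraints of Alexandrov and Dhara for the generalized higher Br\'ezin--Gross--Witten tau-functions $\tau^{(m,N)}$, for all $m$ and $N$. We place $m+1$ Miwa variables at the roots of $z^{m+1}=x$ and count the powers of $x$ in a finite determinant. The proof needs neither the boson--fermion correspondence nor the commutation relations of a $W$-algebra. The same count gives the complete family of $W^{(m+1)}$-constraints, and hence a cut-and-join equation for every $m$.
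\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Br\'ezin--Gross--Witten (BGW) tau-function describes topological recursion on the Bessel curve. It is the first member of a family $\tau^{(m)}$, $m\in\Z_{>0}$, associated with the curves
\begin{equation}\label{curve}
x=z^{m+1},\qquad y=z^{-1}.
\end{equation}
This family and its logarithmic deformation $\tau^{(m,N)}$ come from the matrix integrals of Mironov, Morozov, and Semenoff \cite{MMS}. For $m=1$ the Virasoro constraints were obtained in \cite{GN} and, for arbitrary $N$, in \cite{A}.

Alexandrov and Dhara proved that all the functions $\tau^{(m,N)}$ satisfy $W^{(3)}$-constraints \cite[Theorems 2 and 4]{AD}, and deduced a cut-and-join equation for $m=2$ \cite[Theorem 3]{AD}. Their proof has three stages. First, they construct Kac--Schwarz operators stabilizing a point of the Sato Grassmannian. Next, they invoke the correspondence between such operators and the bosonic $W_{1+\infty}$ operators \cite{KS,FKN,AvM}, which gives the constraints up to unknown eigenvalues. Finally, they find the eigenvalues from the commutation relations of the $W^{(3)}$-algebra.

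More is now known for $N=0$. Topological recursion on \eqref{curve} is equivalent to a system of $W^{(m+1)}$-constraints \cite{BBCCN}. Chidambaram, Garcia-Failde, and Giacchetto \cite{CGG} showed that its solution generates the intersection numbers of the Theta classes, and identified it with $\tau^{(m)}$ for $m=1,2$. The identification for all $m$ was obtained in \cite{ABDKS} from the $x$--$y$ swap relation; see also \cite{GJZ}. Bouchard, Chidambaram, Giacchetto, and Shadrin \cite{BCGS} derived the constraints for the Theta classes from determinantal formulas and loop equations. Yang and Zhou \cite{YZ} treated a different generalization of the BGW tau-function with the Orlov--Schulman operator.

In this paper we derive the constraints directly from the determinant that defines $\tau^{(m,N)}$. From the proof in \cite{AD} we keep only two recurrence relations for its entries, which we reprove. We add to the determinant $m+1$ rows, one for each root of $z^{m+1}=x$, and apply a lowering operator to $n$ of them. By the Leibniz rule, the result is the action of the spin $n$ current on the tau-function. On the other hand, lowering produces a factor $x$ in every column but the first, so the result is $O(x^{n-1})$. This is Theorem \ref{T1}, and it leaves no eigenvalues to be found. Newton's identities turn its cases $n\leq 3$ into the constraints of \cite{AD}, with all their constant terms (Theorem \ref{T2}).

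Several ingredients are borrowed. The currents are, up to normalization and a shift by $N$, the twisted $W(\mathfrak{gl}_{m+1})$ currents of \cite{BBCCN}. Thus for $N=0$ the statement of Theorem \ref{T1} is known from the works above. The principle that $W$-currents compute the characteristic polynomial of a linear differential system underlies the loop equations of \cite{BE,BBE,BEM}; see also \cite{GM}. These papers and their application in \cite{BCGS} are the closest to our argument. Here the differential system enters only through a block factorization of a finite matrix, and no kernels or correlators have to be constructed and identified with the tau-function. Working directly with the finite determinants goes back to \cite{Kon,IZ}. None of the cited results is used in the proofs.

\subsection{Organization of the paper}
Section \ref{S2} fixes the notation for the Miwa parametrization and the $W$-currents. In Section \ref{S3} we define the tau-functions and prove the two recurrence relations. The constraints are proved in Section \ref{S4}, and the cut-and-join equations are deduced from them in Section \ref{S5}.

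\section{Miwa parametrization and $W$-currents}\label{S2}

Throughout the paper $m\in\Z_{>0}$, $N\in\C$, $\iota=\sqrt{-1}$, and
\begin{equation}
r=m+1,\qquad \omega=e^{2\pi\iota/r},\qquad x=z^r,\qquad \epsilon=\hbar z^{-m}.
\end{equation}
The tau-functions and the constraints depend polynomially on $N$ at each order in $\hbar$, so the results also hold when $N$ is a formal parameter.

\subsection{Miwa parametrization}
Let $\bt=(t_1,t_2,\dots)$ with $\deg t_k=k$, and let $[z^{-1}]=(z^{-k}/k)_{k\geq1}$. For independent variables $\lambda_1,\dots,\lambda_M$ we write
\begin{equation}
[\Lambda^{-1}]=\sum_{i=1}^M[\lambda_i^{-1}],\qquad
\Delta(\lambda)=\det_{i,j=1}^M\lambda_i^{j-1}=\prod_{i<j}(\lambda_j-\lambda_i).
\end{equation}
The first $M$ power sums of $M$ variables are algebraically independent. Hence a polynomial in $\bt$ that vanishes at $\bt=[\Lambda^{-1}]$ for all $M$ is zero. The following lemma is standard, cf.\ \cite{Kon,IZ}.

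\begin{lemma}\label{Lmiwa}
Let $\Phi_j(z)\in z^{j-1}(1+\epsilon\,\C[\![\epsilon]\!])$ for $j\geq1$. There is a unique series $\tau=1+\sum_{k\geq1}\hbar^k\tau_k$ with $\tau_k\in\C[\bt]$ such that for all $M$
\begin{equation}\label{det}
\tau([\Lambda^{-1}])=\frac{\det_{i,j=1}^M\Phi_j(\lambda_i)}{\Delta(\lambda)}.
\end{equation}
The polynomial $\tau_k$ is homogeneous of degree $mk$.
\end{lemma}

\begin{proof}
Multiply the $i$th row of both determinants by $\lambda_i^{1-M}$. The coefficient of $\hbar^k$ in the numerator becomes an antisymmetric polynomial in the $\lambda_i^{-1}$, and the denominator becomes their Vandermonde determinant up to sign. The quotient is a symmetric polynomial, homogeneous of degree $mk$. At $\lambda_M^{-1}=0$ the last row of both matrices is $(0,\dots,0,1)$, so the quotient reduces to the one in $M-1$ variables. These quotients therefore define a symmetric function, that is, a polynomial in the power sums.
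\end{proof}

\subsection{$W$-currents}
Put $\widehat J_k=\frac{\p}{\p t_k}$ and $\widehat J_{-k}=kt_k$ for $k>0$, put $\widehat J_0=0$, and let
\begin{equation}
\widehat L_k=\frac12\sum_{a+b=k}\no{\widehat J_a\widehat J_b},\qquad
\widehat M_k=\frac13\sum_{a+b+c=k}\no{\widehat J_a\widehat J_b\widehat J_c}.
\end{equation}
Between the colons the $\widehat J_k$ are treated as commuting symbols, and in each monomial the derivatives are written on the right. For $a\neq b$ in $\{1,\dots,r\}$ we set
\begin{equation}
g_{ab}=\frac{\omega^{a+b}}{(\omega^a-\omega^b)^2}=-\frac{1}{4\sin^2(\pi(a-b)/r)}.
\end{equation}

\begin{definition}\label{DE}
Let $\widehat I(z)=\sum_{k\in\Z}\widehat J_kz^{-k}-z^m/\hbar$. The current of spin $n$ is
\begin{equation}\label{En}
\widehat E_n=\sum_{\substack{S\subset\{1,\dots,r\}\\ |S|=n}}\ \sum_{\sigma}\ \prod_{\{a,b\}\in\sigma}g_{ab}\
\no{\prod_{c\in S\setminus\bigcup\sigma}\bigl(\widehat I(\omega^cz)+N\bigr)},
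\end{equation}
where $\sigma$ runs over all collections of disjoint pairs in $S$, including the empty one.
\end{definition}

In particular, $\widehat E_0=1$, $\widehat E_n=0$ for $n>r$, and
\begin{equation}\label{E1}
\widehat E_1=rN+r\sum_{k\in\Z}\widehat J_{rk}x^{-k}.
\end{equation}
Since $g_{ab}$ depends only on $a-b$ modulo $r$, the currents are invariant under $z\mapsto\omega z$, so that $\widehat E_n=\sum_k\widehat E_{n,k}x^{-k}$. They act on $\C[\bt](\!(x)\!)(\!(\hbar)\!)$. We say that a series is $O(x^p)$ if it contains no powers $x^q$ with $q<p$ at any order in $\hbar$.

\section{Generalized higher BGW tau-functions}\label{S3}

In this section we recall the definition of $\tau^{(m,N)}$ from \cite{MMS,AD} and prove the two properties of its basis vectors that we need.

\subsection{Basis vectors and tau-functions}
For $j\in\Z$ let
\begin{equation}\label{Phi}
\Phi_j(z)=z^N\sqrt{\frac{2\pi z^m}{\hbar}}\,e^{-\frac{z^m}{m\hbar}}\,\frac{1}{2\pi\iota}\int e^{V}\varphi^{N-j}\,d\varphi,\qquad
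V=\frac{1}{r\hbar}\left(z^r\varphi+\frac{1}{m\varphi^m}\right).
\end{equation}
The integral stands for its steepest descent expansion at $\varphi=z^{-1}$. Namely, we substitute $\varphi=z^{-1}(1+\iota\sqrt\epsilon\,s)$, so that $V-\frac{z^m}{m\hbar}=-\frac{s^2}{2}+O(\sqrt\epsilon)$, expand in $\sqrt\epsilon$, and integrate each term over $s\in{\mathbb R}$. The odd powers of $\sqrt\epsilon$ drop out by parity, and $\Phi_j\in z^{j-1}(1+\epsilon\,\C[\![\epsilon]\!])$.

\begin{definition}
The generalized higher BGW tau-function $\tau=\tau^{(m,N)}$ is the series given by \eqref{det} for the vectors \eqref{Phi}. The higher BGW tau-function is $\tau^{(m)}=\tau^{(m,0)}$.
\end{definition}

This is the definition used in \cite[Section 5.1]{AD}. We will not need the fact that $\tau$ solves the KP hierarchy.

\subsection{Recurrence relations}
Consider the operator
\begin{equation}
{\mathtt f}=-z\frac{\p}{\p z}+\frac m2+N-\frac{z^m}{\hbar},
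\end{equation}
which is $N-{\mathtt a}_m$ in the notation of \cite{AD}.

\begin{lemma}
For all $j\in\Z$,
\begin{align}
\Phi_{j+r}&=x\,\Phi_j-r\hbar\,(j-N)\,\Phi_{j+1},\label{rec1}\\
{\mathtt f}\cdot\Phi_j&=-\hbar^{-1}x\,\Phi_{j-1}.\label{rec2}
\end{align}
\end{lemma}

\begin{proof}
Each term of the expanded integrand is a polynomial in $s$ times $e^{-s^2/2}$, so total derivatives integrate to zero. Hence \eqref{rec1} follows from
\[
r\hbar\,\frac{\p}{\p\varphi}\left(e^V\varphi^{N-j}\right)=\left(x-\varphi^{-r}-r\hbar\,(j-N)\varphi^{-1}\right)e^V\varphi^{N-j}.
\]
We may also differentiate in $z$ under the integral sign at fixed $\varphi$, because the dependence of the substitution on $z$ contributes only a total derivative. The operator ${\mathtt f}$ annihilates the prefactor in \eqref{Phi}, and $z\,\p V/\p z=x\varphi/\hbar$. This gives \eqref{rec2}.
\end{proof}

\section{$W$-constraints}\label{S4}

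In this section we compute one determinant in two ways and compare the results.

\subsection{Determinant with $r$ additional rows}
Fix $M\geq0$ and put $K=\C(\lambda_1,\dots,\lambda_M)$. Let
\begin{equation}
F=\det_{i,j=1}^{M+r}\Phi_j(\mu_i),\qquad \mu=(\lambda_1,\dots,\lambda_M,z_1,\dots,z_r).
\end{equation}
Denote by ${\mathtt f}_a$ the operator ${\mathtt f}$ in the variable $z_a$, and define $D_n\in K(\!(z)\!)(\!(\hbar)\!)$ by
\begin{equation}\label{Dn}
\sum_{n\geq0}u^nD_n=\prod_{a=1}^r(1+u\,{\mathtt f}_a)\cdot F\,\Big|_{z_a=\omega^az}.
\end{equation}

\begin{lemma}\label{Lorder}
We have $D_0\neq0$, and $D_n/D_0=O(x^{n-1})$ for $n\geq1$.
\end{lemma}

\begin{proof}
Since $r\geq2$, induction with \eqref{rec1} gives column vectors $P_j\in\C[x,\hbar]^r$, $j\geq1$, such that
\[
\Phi_j=(\Phi_1,\dots,\Phi_r)\,P_j.
\]
By \eqref{rec1} we also have $x\Phi_0=\Phi_r-r\hbar N\Phi_1$, so the same formula holds for $j=0$ with $xP_0\in\C[\hbar]^r$.

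By \eqref{rec2}, the right hand side of \eqref{Dn} is the determinant obtained from $F$ by replacing the entries of its last $r$ rows with $\Phi_j(\omega^az)-u\hbar^{-1}x\,\Phi_{j-1}(\omega^az)$. The value of $x$ is the same in all these rows. Therefore the matrix $\Psi=(\Phi_b(\omega^az))_{a,b=1}^r$ factors out of them:
\begin{equation}\label{block}
D_n=Q_n\det\Psi,\qquad
\sum_{n\geq0}u^nQ_n=\det\begin{pmatrix}\bigl(\Phi_j(\lambda_i)\bigr)_{i=1}^M\\[4pt] P_j-u\hbar^{-1}xP_{j-1}\end{pmatrix}_{j=1}^{M+r}.
\end{equation}
All entries of the last matrix are polynomial in $x$. Its first column has degree one in $u$, and in the other columns $u$ occurs only through the product $ux$. Hence $Q_n=O(x^{n-1})$.

At $\hbar=0$ both $D_0$ and $\det\Psi$ are nonzero Vandermonde determinants, and their ratio is $\pm\Delta(\lambda)\prod_i(x-\lambda_i^r)$. It does not vanish at $x=0$, so $Q_0$ is invertible in $K[\![x,\hbar]\!]$. Thus $D_n/D_0=Q_n/Q_0=O(x^{n-1})$.
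\end{proof}

For the second computation we introduce
\begin{equation}\label{shift}
\tilde\tau(\bt)=\tau\Bigl(\bt+\sum_{a=1}^r[(\omega^az)^{-1}]\Bigr)
=\exp\Bigl(\sum_{k\geq1}\frac{x^{-k}}{k}\frac{\p}{\p t_{rk}}\Bigr)\cdot\tau\ \in\ 1+\hbar\,\C[\bt,x^{-1}][\![\hbar]\!].
\end{equation}

\begin{lemma}\label{Lcurrent}
The ratio $D_n/D_0$ is the value of $\tilde\tau^{-1}\,\widehat E_n\cdot\tilde\tau$ at $\bt=[\Lambda^{-1}]$.
\end{lemma}

\begin{proof}
Let $\bt=[\Lambda^{-1}]$. By \eqref{det} we have $F=\Delta(\mu)\,T$ with $T=\tau(\bt+\sum_a[z_a^{-1}])$. Moreover,
\[
\Delta(\mu)^{-1}\,{\mathtt f}_a\,\Delta(\mu)=-z_a\frac{\p}{\p z_a}+v_a,\qquad
v_a=N-\frac{z_a^m}{\hbar}+\sum_{i=1}^M\frac{z_a}{\lambda_i-z_a}-\frac12\sum_{b\neq a}\frac{z_a+z_b}{z_a-z_b}.
\]
For $S\subset\{1,\dots,r\}$, expand $\prod_{a\in S}(-z_a\frac{\p}{\p z_a}+v_a)\cdot T$ by the Leibniz rule, and then put $z_a=\omega^az$. Each index of $S$ is used once, in one of three ways.
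\begin{itemize}
\item The derivative $-z_a\frac{\p}{\p z_a}$ acts on $T$. By the chain rule it acts as $\sum_{k\geq1}z_a^{-k}\frac{\p}{\p t_k}$.
\item The factor $v_a$ is not differentiated. Its last sum then vanishes, because the summand is odd under $z_b/z_a\mapsto z_a/z_b$. Expanding at $z=0$, we get $N-z_a^m/\hbar+\sum_{k\geq1}kt_kz_a^k$.
\item The derivative $-z_b\frac{\p}{\p z_b}$ acts on a factor $v_a$ standing to its right. This gives $z_az_b/(z_a-z_b)^2$, which is killed by all the remaining derivatives and specializes to $g_{ab}$.
\end{itemize}
The first two contributions add up to $\widehat I(\omega^az)+N$, in normal order. The third gives the pairs in \eqref{En}. Summing over $|S|=n$, we obtain $D_n=\Delta(\mu)\,\widehat E_n\cdot\tilde\tau$ for all $n\geq0$.
\end{proof}

\subsection{$W^{(m+1)}$-constraints}
Comparison of the two lemmas gives the constraints of all spins.

\begin{theorem}\label{T1}
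The tau-function $\tau=\tau^{(m,N)}$ does not depend on the variables $t_{rk}$, $k\geq1$, and
\begin{equation}\label{main}
\widehat E_n\cdot\tau=O(x^{n-1}),\qquad n\geq1.
\end{equation}
Equivalently, $\widehat E_{n,k}\cdot\tau=0$ for $1\leq n\leq r$ and $k\geq2-n$.
\end{theorem}

\begin{proof}
The coefficient of $\hbar^px^q$ in $\tilde\tau^{-1}\widehat E_n\cdot\tilde\tau$ is a polynomial in $\bt$. For $q<n-1$ it vanishes at $\bt=[\Lambda^{-1}]$ for all $M$, by Lemmas \ref{Lorder} and \ref{Lcurrent}. Hence
\begin{equation}\label{pre}
\tilde\tau^{-1}\,\widehat E_n\cdot\tilde\tau=O(x^{n-1})
\end{equation}
identically in $\bt$. By \eqref{E1}, the case $n=1$ says that $\tilde\tau^{-1}\sum_{k\geq1}x^{-k}\,\p\tilde\tau/\p t_{rk}$ contains no negative powers of $x$. By \eqref{shift} it contains only negative powers, so it is zero. Multiplying by $\tilde\tau$ and undoing the shift \eqref{shift}, we get $\sum_{k\geq1}x^{-k}\,\p\tau/\p t_{rk}=0$. Thus $\tau$ does not depend on the $t_{rk}$. Then $\tilde\tau=\tau$ does not depend on $x$, and \eqref{pre} becomes \eqref{main}.
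\end{proof}

\begin{remark}
For $m=1$ and $M=0$ the determinant in \eqref{block} is
\[
\det\begin{pmatrix}1+2Nu&-ux/\hbar\\ -u/\hbar&1\end{pmatrix}=1+2Nu-\frac{x}{\hbar^2}u^2.
\]
The coefficient of $x^0$ in $\widehat E_2\cdot\tau$ at $\bt=0$ is $N^2-\frac14+\frac2\hbar\frac{\p\tau}{\p t_1}(0)$. Its vanishing gives the familiar first term $\tau_1=\frac18(1-4N^2)t_1$ of the generalized BGW tau-function.
\end{remark}

\subsection{$W^{(3)}$-constraints}
It remains to rewrite the cases $n\leq3$ in terms of $\widehat J_k$, $\widehat L_k$, and $\widehat M_k$. Put
\begin{equation}
C_m=\frac{m(m+2)}{12},\qquad C=C_m-mN^2,\qquad A=(m-1)N,\qquad B=\frac A3\left(\frac C2+C_m\right).
\end{equation}
The operators of \cite[Theorem 4]{AD} are
\begin{equation}\label{ops}
\begin{split}
\widehat{\mathcal J}_k&=\frac1r\,\widehat J_{rk},\\
\widehat{\mathcal L}_k&=\frac1r\left(\widehat L_{rk}-\frac1\hbar\widehat J_{rk+m}+\frac C2\,\delta_{k,0}\right),\\
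\widehat{\mathcal M}_k&=\frac1r\left(\widehat M_{rk}-\frac2\hbar\widehat L_{rk+m}+\frac1{\hbar^2}\widehat J_{rk+2m}
-A\Bigl(\widehat L_{rk}-\frac1\hbar\widehat J_{rk+m}\Bigr)+C\widehat J_{rk}-B\,\delta_{k,0}\right).
\end{split}
\end{equation}
For $N=0$ they are the operators of \cite[Theorem 2]{AD}.

\begin{theorem}[\cite{AD}]\label{T2}
For all $m\in\Z_{>0}$ and all $N$,
\begin{equation}
\begin{aligned}
\widehat{\mathcal J}_k\cdot\tau^{(m,N)}&=0, &\qquad& k\geq1,\\
\widehat{\mathcal L}_k\cdot\tau^{(m,N)}&=0, && k\geq0,\\
\widehat{\mathcal M}_k\cdot\tau^{(m,N)}&=0, && k\geq-1.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
The first line is part of Theorem \ref{T1}. The power sums $\sum_a\no{\widehat I(\omega^az)^n}$ for $n=1,2,3$ are $r\sJ$, $2r\sL$, and $3r\sM$, where
\begin{align*}
\sJ&=\sum_k\widehat J_{rk}\,x^{-k},\\
\sL&=\sum_k\Bigl(\widehat L_{rk}-\frac1\hbar\widehat J_{rk+m}\Bigr)x^{-k}+\frac{\delta_{m,1}}{2\hbar^2}\,x,\\
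\sM&=\sum_k\Bigl(\widehat M_{rk}-\frac2\hbar\widehat L_{rk+m}+\frac1{\hbar^2}\widehat J_{rk+2m}\Bigr)x^{-k}-\frac{\delta_{m,2}}{3\hbar^3}\,x^2.
\end{align*}
The classical identity $\sum_{k=1}^{r-1}\sin^{-2}(\pi k/r)=(r^2-1)/3$ gives $\sum_{b\neq a}g_{ab}=-C_m$. So the sum of $g_{ab}$ over all pairs is $-\frac r2C_m$, and over the pairs avoiding a given index it is $-\frac{m-1}2C_m$.

Let $\widehat E_n^0$ be the operator \eqref{En} with $N=0$. Newton's identities $e_2=\frac12(p_1^2-p_2)$ and $e_3=\frac16(p_1^3-3p_1p_2+2p_3)$ give
\[
\frac{\widehat E_1^0}{r}=\sJ,\qquad
\frac{\widehat E_2^0}{r}=\frac r2\no{\sJ^2}-\sL-\frac{C_m}2,\qquad
\frac{\widehat E_3^0}{r}=\frac{r^2}6\no{\sJ^3}-r\no{\sJ\sL}+\sM-\frac{m-1}2C_m\sJ.
\]
They hold in any number of variables, so the case $r=2$, where $\widehat E_3^0=0$, is included. Expanding \eqref{En} in $N$, we have
\[
\widehat E_2=\widehat E_2^0+mN\widehat E_1^0+\binom r2N^2,\qquad
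\widehat E_3=\widehat E_3^0+A\,\widehat E_2^0+\binom m2N^2\widehat E_1^0+\binom r3N^3.
\]
After collecting terms these formulas become
\begin{align}
\frac1r\widehat E_2&=-\Bigl(\sL+\frac C2\Bigr)+\no{\sJ\Bigl(mN+\frac r2\sJ\Bigr)},\label{E2}\\
\frac1r\widehat E_3&=\sM-A\sL+C\sJ-B-r\no{\sJ\Bigl(\sL+\frac C2-\frac A2\sJ-\frac r6\sJ^2\Bigr)}.\label{E3}
\end{align}

Since $\tau$ does not depend on the $t_{rk}$, each factor $\sJ$ in a normally ordered product acts on $\tau$ as multiplication by $\sum_{k\geq1}rk\,t_{rk}x^k=O(x)$. Thus \eqref{main} and \eqref{E2} give
\begin{equation}\label{Lc}
\Bigl(\sL+\frac C2\Bigr)\cdot\tau=O(x).
\end{equation}
It follows that the last term of \eqref{E3}, applied to $\tau$, is $O(x^2)$. Now \eqref{main} gives
\begin{equation}\label{Mc}
(\sM-A\sL+C\sJ-B)\cdot\tau=O(x^2).
\end{equation}
For $k\geq0$ the coefficient of $x^{-k}$ on the left of \eqref{Lc} is $r\widehat{\mathcal L}_k\cdot\tau$. For $k\geq-1$ the coefficient of $x^{-k}$ on the left of \eqref{Mc} is $r\widehat{\mathcal M}_k\cdot\tau$, because $A\,\delta_{m,1}=0$.
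\end{proof}

\section{Cut-and-join equations}\label{S5}

In this section we sum the constraints into a single equation by the method of \cite{MS,A,AD}. By the homogeneity in Lemma \ref{Lmiwa},
\begin{equation}\label{euler}
m\hbar\frac{\p\tau}{\p\hbar}=\sum_{q\geq1}qt_q\frac{\p\tau}{\p t_q},
\end{equation}
so it suffices to solve the constraints for the first derivatives of $\tau$.

\subsection{The case $m=2$}
Here $A=N$, $B=\frac13(N-N^3)$, and $C=\frac23-2N^2$. For $k\geq0$ Theorem \ref{T2} gives $\p\tau/\p t_{3k+3}=0$ and
\begin{align*}
\frac{\p\tau}{\p t_{3k+2}}&=\hbar\Bigl(\widehat L_{3k}+\frac C2\delta_{k,0}\Bigr)\cdot\tau,\\
\frac{\p\tau}{\p t_{3k+1}}&=\Bigl(2\hbar\widehat L_{3k-1}-\hbar^2\widehat M_{3k-3}
+N\bigl(\hbar^2\widehat L_{3k-3}-\hbar\widehat J_{3k-1}\bigr)-\hbar^2C\widehat J_{3k-3}+\hbar^2B\delta_{k,1}\Bigr)\cdot\tau.
\end{align*}
For $k\geq2$ the terms with $N$ and $C$ in the last line annihilate $\tau$, again by Theorem \ref{T2}. We drop them and substitute into \eqref{euler}. With
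\begin{align*}
\widehat W_1&=\sum_{k\geq0}\Bigl((3k+2)t_{3k+2}\widehat L_{3k}+2(3k+1)t_{3k+1}\widehat L_{3k-1}\Bigr)+Ct_2-N\Bigl(t_1^2+4t_4\frac{\p}{\p t_2}\Bigr),\\
\widehat W_2&=-\sum_{k\geq0}(3k+1)t_{3k+1}\widehat M_{3k-3}-3Ct_1t_3+N\bigl(t_1\widehat L_{-3}+4t_4\widehat L_0\bigr)+4Bt_4,
\end{align*}
we obtain \cite[Theorem 3]{AD} together with its deformation in $N$.

\begin{theorem}[\cite{AD}]
The tau-function $\tau^{(2,N)}$ satisfies
\begin{equation}
2\hbar\frac{\p}{\p\hbar}\tau^{(2,N)}=\bigl(\hbar\widehat W_1+\hbar^2\widehat W_2\bigr)\cdot\tau^{(2,N)}.
\end{equation}
\end{theorem}

\subsection{Arbitrary $m$}
Let $z_a=\omega^az$ and $1\leq n\leq r$. Since $m$ and $r$ are coprime,
\[
\prod_{b}(1-uz_b^m)=1-u^rx^m,\qquad \prod_{b\neq a}(1-uz_b^m)=\sum_{p=0}^{m}u^pz_a^{mp}.
\]
The terms of \eqref{En} with $\sigma\neq\emptyset$ are $O(\hbar^{2-n})$. Hence
\begin{equation}
\widehat E_n=-\frac{\delta_{n,r}\,x^m}{\hbar^{n}}+\frac{r}{\hbar^{n-1}}\Bigl(N\delta_{n,1}+\sum_k\widehat J_{rk+m(n-1)}x^{-k}\Bigr)+O(\hbar^{2-n}).
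\end{equation}
The two Kronecker symbols do not contribute to the modes with $k\geq2-n$. Every integer $q\geq1$ can be written uniquely as
\[
q=rk+m(n-1)=r(k+n-1)-(n-1),\qquad 1\leq n\leq r,\quad k\geq2-n.
\]
For these $n$ and $k$ we can therefore define operators $\widehat U_{q,p}$, independent of $\hbar$, by
\begin{equation}
\frac{\hbar^{n-1}}{r}\widehat E_{n,k}=\frac{\p}{\p t_q}-\sum_{p=1}^{m}\hbar^p\,\widehat U_{q,p}.
\end{equation}
The currents have degree zero if we set $\deg z=-1$ and $\deg\hbar=-m$, so $\widehat U_{q,p}$ has degree $mp-q$. Consequently, only finitely many terms of $\widehat U_p=\sum_{q\geq1}qt_q\widehat U_{q,p}$ act nontrivially on a given polynomial. Theorem \ref{T1} and \eqref{euler} now give an equation of the form anticipated in \cite[Section 4.6]{AD}.

\begin{theorem}
For all $m\in\Z_{>0}$ and all $N$,
\begin{equation}
m\hbar\frac{\p}{\p\hbar}\tau^{(m,N)}=\sum_{p=1}^m\hbar^p\,\widehat U_p\cdot\tau^{(m,N)}.
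\end{equation}
\end{theorem}

Equivalently, $mk\,\tau_k=\sum_{p=1}^m\widehat U_p\cdot\tau_{k-p}$, with $\tau_0=1$ and $\tau_k=0$ for $k<0$. This recursion determines the tau-function.

\end{document}
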